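\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2cm]{geometry}
\allowdisplaybreaks[4]
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\langle\omega\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{On Doi-Edwards and K-BKZ fluids without Newtonian viscosity: global solutions for forced shear flows and for three-dimensional flows in a bounded domain.}
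\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ciuperca, Heibig and Palade proved the global existence of small shear flows for a class of K-BKZ fluids with singular memory, which contains the Doi-Edwards fluid with independent alignment. We remove the restriction to shear flows. For small data we prove global existence, uniqueness and decay of three-dimensional incompressible flows in any smooth bounded domain, with the no-slip condition and no Newtonian viscosity. The decay is exponential for the Doi-Edwards fluid. For shear flows we prove a theorem which contains theirs, needs fewer assumptions on the kernel, and allows forces that do not decay and strains that grow without bound.
\end{abstract}

\section{Introduction.}

The reptation theory of Doi and Edwards \cite{de} is the standard molecular description of entangled polymer liquids. Under the independent alignment approximation it leads to a constitutive law of K-BKZ type. The motion of such a fluid in a container $\Omega\subset\R^3$ obeys
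\begin{gather}
\partial_t\mathbf v+\mathbf v\cdot\nabla\mathbf v+\nabla\pi=\dv\boldsymbol\tau+f,\qquad \dv\mathbf v=0,\qquad \mathbf v|_{\partial\Omega}=0,\label{euler}\\
\boldsymbol\tau=-\int_0^\infty a'(s)\,\mathcal T\big(G(t,s)\big)\ud s,\qquad \mathcal T(G)=DW(G)\,G^T.\label{stress}
\end{gather}
Here $G(t,s)$ is the gradient of the deformation undergone by the fluid between the times $t-s$ and $t$. The Doi-Edwards fluid corresponds to
\begin{equation}\label{DE}
W_{DE}(G)=\int_{S^2}\log|Gn|\ud n,\qquad a_{DE}(t)=\sum_{k}\frac{e^{-(2k+1)^2t}}{(2k+1)^2},
\end{equation}
where it is immaterial for us whether the sum starts at $k=0$ or at $k=1$. There is no viscous term in \eqref{euler}, so the problem is hyperbolic and its only damping comes from the memory. The memory is singular, since $|a_{DE}'(t)|$ is of order $t^{-1/2}$ near $0$. For shear flows the system reduces to the scalar equation
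\begin{equation}\label{shear}
v_t=\frac{\partial}{\partial x}\int_0^\infty a'(s)\,g\big(u_x(x,t)-u_x(x,t-s)\big)\ud s+f,\qquad u_t=v.
\end{equation}

For kernels that are smooth on $[0,\infty)$, global solutions with small data were obtained by Kim \cite{kim} in $\R^3$ for a special nonlinearity, by Renardy, Hrusa and Nohel \cite[Section IV.5]{rhn} for spatially periodic motions, and by Brandon and Hrusa \cite{bh} for shear flows. Hrusa and Renardy \cite{hr1} treated singular kernels for a one-dimensional equation of convolution type. The closest work to ours is that of Ciuperca, Heibig and Palade \cite{chp}. They prove global existence for \eqref{shear} with small data, for a class of kernels containing $a_{DE}$. Their force is square integrable in time and has a small primitive, which keeps the strain in the region where $g'<0$. They defer uniqueness to a separate paper.

Forces that do not decay were studied for equations of convolution type by Feireisl \cite{fe} (periodic forces) and Hirano \cite{hi} (asymptotically periodic forces). The multidimensional results of Chupin \cite{ch} and of Luo and Yin \cite{ly} concern the Doi-Edwards model without independent alignment, but they require a Newtonian viscosity. The recent result of Guan and Hu \cite{gh} has no such viscosity, and concerns analytic solutions of a compressible Maxwell model in the whole space.

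We go beyond \cite{chp} in two ways. Theorem \ref{th3} gives global small solutions of the full system \eqref{euler}--\eqref{stress}, for the Doi-Edwards fluid in particular. We know of no earlier result of this kind with a singular kernel, nor of one with a no-slip wall, even for smooth kernels. Theorem \ref{th1} concerns \eqref{shear} and contains the main theorem of \cite{chp}. It requires the force to be small only on each time interval of length one, so the strain may leave the region $g'<0$. Its existence and uniqueness part also dispenses with four assumptions of \cite{chp}: the monotonicity of $a$, the second moment of $a'$, the Fourier condition used there to invert the convolution by $a$, and $g''(0)=0$.

Section \ref{s2} states the results. Section \ref{s3} collects the facts on memory operators that both proofs use. Section \ref{s4} contains the estimates, and Section \ref{s5} completes the proofs. Section \ref{s6} describes admissible kernels and recovers the theorem of \cite{chp}. The highest order estimate is proved in the Appendix.

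\section{The two problems and the main results.}\label{s2}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$, and $\|\cdot\|_j$ for the norm of $H^j(\Omega)$. Kernels are extended by $0$ to $t<0$. The symbol $*$ denotes convolution in time, and
$$m=-a',\qquad D_sy(t)=y(t)-y(t-s),\qquad \hat y(\omega)=\int_\R y(t)e^{-i\omega t}\ud t,\qquad \om=(1+\omega^2)^{1/2}.$$
Let $\varpi(s)=(1+s)^r$ with $r\ge0$, or $\varpi(s)=e^{\gamma s}$ with $\gamma>0$. Our assumptions on the kernel are:
\begin{itemize}
\item[$(a_1)$] $a\in W^{1,1}(0,\infty)$, and $\operatorname{Re}\hat a(\omega)\ge c_0\om^{-2}$ on $\R$ for some $c_0>0$;
\item[$(a_2)$] $m$ has locally bounded variation on $(0,\infty)$, and
$$\int_0^\infty\varpi(s)\Big[(1+s)|m(s)|\ud s+\min(1,s)\,|\mathrm dm|(s)\Big]<\infty.$$
\end{itemize}

\subsection{Shear flows.}

Let $\Omega$ be a bounded interval. We solve \eqref{shear} for $t>0$ with
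\begin{equation}\label{ibc}
u=0\ \text{ for }t\le0,\qquad v(\cdot,0)=v_0,\qquad v|_{\partial\Omega}=0.
\end{equation}
We assume:
\begin{itemize}
\item[$(g)$] $g\in C^3(\R)$, the derivatives $g',g'',g'''$ are bounded, and $g'(0)<0$;
\item[$(f)$] $v_0\in H^2\cap H_0^1(\Omega)$, $f\in H^2_{\rm loc}([0,\infty);L^2(\Omega))$, and $f(\cdot,0)\in H^1_0(\Omega)$.
\end{itemize}
The size of the data is measured by
$$\K_{\rm loc}=\|v_0\|_2+\|f(0)\|_1+\sup_{t\ge0}\|f\|_{H^2(t,t+1;L^2)},\qquad \K=\|v_0\|_2+\|f(0)\|_1+\|f\|_{H^2(0,\infty;L^2)}.$$

\begin{theorem}[{\bf Shear flows}]\label{th1}
Assume $(g)$, $(f)$, $(a_1)$, and $(a_2)$ with $\varpi=1$. There are $\delta,C>0$, depending only on $a,g,\Omega$, such that the following holds if $\K_{\rm loc}\le\delta$.
\begin{enumerate}[(i)]
\item Problem \eqref{shear}, \eqref{ibc} has a global solution with
$$\sum_{j=0}^2\|\partial_t^jv\|_{L^\infty(0,\infty;H^{2-j})}\le C\K_{\rm loc}.$$
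For each $T>0$ it is the only solution in $L^\infty(0,T;H^2)\cap W^{1,\infty}(0,T;H^1_0)$.
\item If $\K<\infty$, then $\sum_{j=0}^2\|\partial_t^jv\|_{L^2(0,\infty;H^{2-j})}\le C\K$, and $v(t)\to0$ in $C^1(\overline\Omega)$ as $t\to\infty$.
\item Suppose also that $\int_0^\infty s^2|m|\ud s<\infty$, that $f\in (L^2\cap L^\infty)(0,\infty;H^1)$, and that $\bar f(t)=\int_0^tf$ is bounded in $H^1$. If $\K'=\K+\sup_t\|\bar f(t)\|$ is small enough, then $\sup_t\|u(t)\|_2\le C\K'$ and $u\in L^\infty(0,\infty;H^3)$.
\end{enumerate}
\end{theorem}

\subsection{Three-dimensional flows.}

Let $\Omega\subset\R^3$ be bounded, connected and of class $C^\infty$, and let $\Oo=\Omega\times\R$. We assume:
\begin{itemize}
\item[$(W)$] $W$ is $C^\infty$ near the identity matrix $I$, and
$$\mathcal T(I+H)=c_1I+c_2(H+H^T)+c_3(\tr H)I+O(|H|^2)\quad\text{with }c_2>0.$$
\end{itemize}
Every smooth, frame-indifferent, isotropic $W$ has an expansion of this form, and $c_2>0$ says that the shear modulus is positive.

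We label each particle by its position $x$ at $t=-\infty$. Its position at time $t$ is $X=x+u(x,t)\in\overline\Omega$, where $u=\int_{-\infty}^tv$. Put $F=I+\nabla u$, so that $G(t,s)=F(t)F(t-s)^{-1}$. Then \eqref{euler}--\eqref{stress} reads
\begin{equation}\label{lag}
\begin{gathered}
v_t+(\cof F)\nabla p=\dv S+f(X,t),\qquad \cof F:\nabla v=0,\qquad v|_{\partial\Omega}=0,\\
S(t)=\int_0^\infty m(s)\,DW\big(F(t)F(t-s)^{-1}\big)F(t-s)^{-T}\ud s .
\end{gathered}
\end{equation}
The constraint is equivalent to $\det F=1$. We normalize $p$ by $\int_\Omega p\ud x=0$. We denote by $H^j_+$ the space of those $y\in H^j(\Oo)$ for which $y_t\in H^j(\Oo)$. Finally, we fix a smooth function $\rho_0>0$ on $\R$ that equals $e^{-t}$ for $t\le-1$ and $\varpi(t)$ for $t\ge0$.

\begin{theorem}[{\bf Three-dimensional flows}]\label{th3}
Assume $(W)$, $(a_1)$, and $(a_2)$ with $\varpi(s)=(1+s)^r$, $r>1/2$, or with $\varpi(s)=e^{\gamma s}$. There are $\eta,\delta,C>0$ with the following property, where $\rho(t)=\rho_0(\eta t)$. If $\|\rho f\|_{H^4(\Oo)}\le\delta$, then \eqref{lag} has a solution on $\Omega\times\R$ with
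\begin{equation}\label{est3}
\|\rho v\|_{H^4(\Oo)}+\|\rho\nabla p\|_{H^2_+}\le C\|\rho f\|_{H^4(\Oo)}.
\end{equation}
For each $T\in\R$, it is the only solution on $\Omega\times(-\infty,T)$ for which the norms on the left, taken over that set, are finite.
\end{theorem}

\begin{remark}\rm
By \eqref{est3}, $\|v(t)\|_3\le C\delta/\rho(t)$. For the Doi-Edwards fluid one can take $\varpi(s)=e^{s/2}$ (see Section \ref{s6}), so the decay is exponential.

If $f=0$ for $t\le0$, uniqueness gives $v=0$ for $t\le0$: the fluid is set in motion from rest. More generally, the solution continues any past motion in the above class that solves \eqref{lag} for $t\le0$. A smooth incompressible past motion always solves \eqref{lag} with some force. The history value problem is therefore covered, under the compatibility condition that this force and the one prescribed for $t>0$ together satisfy the hypothesis on $f$. A jump of the velocity at $t=0$ is allowed in Theorem \ref{th1}, but not in Theorem \ref{th3}.
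\end{remark}

We now describe the proofs. Both rest on the fact that a memory operator gains one time derivative if its coefficient vanishes at $s=0$ (Lemma \ref{lK}). The integration by parts behind this fact is already used in \cite{chp}. For shear flows we follow the scheme of \cite{bh,chp}: energy estimates for time derivatives, followed by an inversion of $a*$ to recover $v_{xx}$. We carry it out in norms that forget the distant past. The strain need not be small, because when $v_x$ is small the relative strain $D_su_x$ can be large only for large $s$, where $m$ has little mass.

In three dimensions, differentiating in time and recovering space derivatives from the Stokes system is the approach of the local theory of Hrusa and Renardy \cite{hr2}. We combine all these estimates into a single multiplier, acting on the whole time axis, against which the nonlinear system is coercive on a small sphere. A Galerkin argument in the manner of Kato \cite{ka} then produces a global solution directly, with no local existence theorem and no smoothing of the kernel. Two terms appear to lose a derivative. The memory term has a variable coefficient at $s=0$, and is treated by a square root decomposition (Lemma \ref{lP}). The pressure term is treated by the Piola identity.

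\section{Preliminaries.}\label{s3}

Throughout, $(a_1)$ and $(a_2)$ are in force. Let $\ee(t)=e^{-t}$ for $t>0$, and put
$$\M y=\int_0^\infty m(s)D_sy\ud s=a(0)y-m*y=\partial_t(a*y),\qquad Q(y,\tau)=\int_{-\infty}^\tau(a*y,y)\ud t.$$
For $0\le\lambda\le1$ let
$$\eps(\lambda)=\lambda+\int_0^\infty\varpi(s)\min(1,\lambda s)\Big[(1+s)|m(s)|\ud s+|\mathrm dm|(s)\Big].$$
By dominated convergence, $\eps(\lambda)\to0$ as $\lambda\to0$. Since $a(t)=\int_t^\infty m$, Fubini's theorem gives $\int\varpi|a|\ud s<\infty$ and $\int\varpi\min(1,\lambda s)|a|\ud s\le\eps(\lambda)$.

The first lemma is classical. We use the Paley-Wiener theorem \cite[Chapter 2, Theorem 4.1]{gls}: if $k\in L^1(0,\infty)$ and its Laplace transform satisfies $1+\mathcal Lk\ne0$ on $\operatorname{Re}z\ge0$, then $\delta_0+k$ has a convolution inverse in $\delta_0+L^1(0,\infty)$.

\begin{lemma}\label{la}
\begin{enumerate}[(i)]
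\item $a(0)>0$, and $c\om^{-1}\le|\hat a(\omega)|\le C\om^{-1}$.
\item If $y\in L^2(-\infty,\tau;L^2)$, then $Q(y,\tau)\ge\frac{c_0}2\|\ee*y(\tau)\|^2+c_0\int_{-\infty}^\tau\|\ee*y\|^2\ud t$.
\item There is a finite measure $\varrho$ on $[0,\infty)$ with $\varrho*a=\ee$. Consequently $y=\varrho*(1+\partial_t)(a*y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The even extension of $a$ is continuous and integrable, and its Fourier transform is $2\operatorname{Re}\hat a>0$. Hence $a(0)=\pi^{-1}\int\operatorname{Re}\hat a>0$. Moreover $\hat a$ is continuous and has no zero, and $i\omega\hat a=a(0)-\hat m\to a(0)$ at infinity.

(ii) Extend $y$ by $0$ for $t>\tau$. As $\operatorname{Re}\hat\ee=\om^{-2}$, Plancherel's theorem gives $Q(y,\tau)\ge c_0\int_{-\infty}^\tau(\ee*y,y)\ud t$. Now insert $y=(1+\partial_t)(\ee*y)$.

(iii) The bounded harmonic function $\operatorname{Re}\mathcal La$ has positive boundary values, so it is positive on $\operatorname{Re}z\ge0$. The measure $a(0)\delta_0+a-m$ has Laplace transform $(1+z)\mathcal La(z)\neq0$. Take for $\varrho$ its inverse.
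\end{proof}

In the next two lemmas the coefficients may depend on $x$, with bounds uniform in $x$.

\begin{lemma}\label{lK}
Let $k(t,s)$ be matrix valued and locally Lipschitz on $\R\times[0,\infty)$, with $k(t,0)=0$ and $|k|+|k_t|+|k_s|\le C\varpi(s)$. For $y\in L^2(\R;L^2)$ put $Ky(t)=\int_0^\infty m(s)k(t,s)y(t-s)\ud s$. Then $Ky\in H^1(\R;L^2)$, and
\begin{equation}\label{Kt}
\partial_tKy(t)=\int_0^\infty k(t,s)y(t-s)\ud m(s)+\int_0^\infty m(s)(k_t+k_s)(t,s)\,y(t-s)\ud s.
\end{equation}
\end{lemma}

\begin{proof}
Note that $|k|\le C\varpi(s)\min(1,s)$. Let $y$ be smooth and compactly supported in $t$. Differentiate under the integral, write $y_t(t-s)=-\partial_s[y(t-s)]$, and integrate by parts on $(s_n,\infty)$. Since $m\in L^1$, we can choose $s_n\to0$ with $s_nm(s_n)\to0$, so the boundary term disappears in the limit. This gives \eqref{Kt}. By $(a_2)$ and Minkowski's inequality, $K$ and the right side of \eqref{Kt} are bounded operators on $L^2(\R;L^2)$. The general case follows by density.
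\end{proof}

All these operators involve only past values, so the lemma also applies on $(-\infty,\tau)$.

\begin{lemma}\label{lP}
Let $\alpha(t,s)$ and $\beta(t,s)$ be linear maps of a Euclidean space, locally Lipschitz in $(t,s)$ and bounded, with their first derivatives, by $C\varpi(s)$. Assume that $\alpha$ is symmetric, $|\alpha(t,0)|\le\frac14$ and $\beta(t,0)=-\alpha(t,0)$. Put
\begin{gather*}
\mathcal Pz(t)=\int_0^\infty m(s)\big[\alpha(t,s)z(t)+\beta(t,s)z(t-s)\big]\ud s,\qquad R(t)=\big(\tfrac12+\alpha(t,0)\big)^{1/2},\\
E(t)=\int_0^\infty m(s)\big[\alpha(t,s)-\alpha(t,0)\big]\ud s,\qquad k(t,s)=\beta(t,s)+R(t)R(t-s)-\tfrac12 .
\end{gather*}
Then Lemma \ref{lK} applies to $k$. For $\tau\le\infty$ and $z\in H^1(-\infty,\tau;L^2)$,
\begin{align}
\int_{-\infty}^\tau(\mathcal Pz,z_t)\ud t\ge{}&-\tfrac12Q(z_t,\tau)+\big(\tfrac12Ez+Kz,z\big)(\tau)\nonumber\\
&-\int_{-\infty}^\tau\Big[\big(\tfrac12E_tz+\partial_tKz,z\big)+\big(\M(Rz),R_tz\big)\Big]\ud t,\label{Pin}
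\end{align}
where the boundary term is absent if $\tau=\infty$.
\end{lemma}

\begin{proof}
We have $k(t,0)=0$. Since $\int m=a(0)$, expanding the definitions gives
$$\mathcal Pz=R\M(Rz)-\tfrac12\M z+Ez+Kz.$$
As $R$ is symmetric, $(R\M(Rz),z_t)=(\M(Rz),(Rz)_t)-(\M(Rz),R_tz)$. The first term on the right integrates to $Q((Rz)_t,\tau)\ge0$. Likewise $(\M z,z_t)$ integrates to $Q(z_t,\tau)$. In the last two terms integrate by parts, using the symmetry of $E$.
\end{proof}

The last lemma lists the product rules we need when $\Omega\subset\R^3$. Define the space $\B$ by the norm
$$\|b\|_\B=\sup_{\tau\in\R}\Big(\|b\|_{H^3(\Omega\times(\tau,\tau+1))}+\|b_t\|_{H^3(\Omega\times(\tau,\tau+1))}\Big).$$

\begin{lemma}\label{lB}
\begin{enumerate}[(i)]
\item $|b|+|b_t|\le C\|b\|_\B$. Multiplication by $b$ has norm at most $C\|b\|_\B$ on $\B$, and on $H^j(\Oo)$ and $H^j_+$ for $0\le j\le3$. If $\Psi$ is smooth near $0$ and $\Psi(0)=0$, then $\|\Psi(b)\|_\B\le C\|b\|_\B$ for $\|b\|_\B$ small.
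\item For $1\le j\le4$, $\|(\partial_t^jb)y\|_{L^2(\Oo)}\le C\|b\|_\B\|y\|_{H^{j-1}(\Oo)}$. If $j=4$, the last norm may be replaced by $\|y\|_{H^2_+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cylinder $\Omega\times(\tau,\tau+1)$ is a Lipschitz domain in $\R^4$. On it, multiplication is continuous from $H^i\times H^j$ to $H^l$ when $0\le l\le\min(i,j)$ and $i+j-l>2$. Smooth functions act on $H^3$ by composition. Both $H^3$ and $H^1(\tau,\tau+1;H^2(\Omega))$ embed in $L^\infty$. Apply these facts, noting that $\partial_t^jb\in H^{4-j}$ on the cylinder for $1\le j\le 4$. Then take the supremum over $\tau$, or sum the squares over $\tau\in\mathbb Z$.
\end{proof}

\section{Approximate problems and a priori estimates.}\label{s4}

\subsection{Shear flows: a linear estimate.}

Let $\Omega$ be an interval, $\varpi=1$ and $\sigma=-g$. After multiplying $a$ and dividing $\sigma$ by $\sigma'(0)$, we may assume that $\sigma'(0)=1$. Time derivatives are taken on $t>0$, and all functions are extended by $0$ to $t<0$. For $T>0$ and $0\le\eta\le1$ put
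$$[y]=\sup_{0\le\tau\le T}\Big(\int_0^\tau e^{2\eta(t-\tau)}\|y(t)\|^2\ud t\Big)^{1/2},\qquad N(y)=[y]+\|y\|_{L^\infty(0,T;L^2)}.$$
A delay $y\mapsto y(\cdot-s)$ with $s\geq0$ does not increase these norms. Hence convolution with a measure on $[0,\infty)$ has norm at most its total variation. The constants below do not depend on $T$, $\eta$, $\lambda$ or $n$.

\begin{lemma}\label{llin}
Let $H$ be a closed subspace of $H^1_0(\Omega)$, and let $\beta(x,t,s)$ satisfy
\begin{equation}\label{beta}
|\beta|\le C\min(1,\lambda s),\qquad|\beta_t|+|\beta_s|\le C\lambda.
\end{equation}
Let $w\in W^{2,1}(0,T;H)$ satisfy, for all $\phi\in H$,
\begin{equation}\label{lineq}
(w_{tt},\phi)+\int_0^\infty m(s)\big((1+\beta)D_sw_x,\phi_x\big)\ud s=(h_1+h_2,\phi).
\end{equation}
If $\lambda$ is small enough and $0\le\eta\le\lambda$, then $N(w_t)+N(w_x)\le CJ$, where
$$J=\|w_x(0)\|+\|w_t(0)\|+\|h_1\|_{L^1(0,T;L^2)}+[h_2]+N(\ee*w_x).$$
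\end{lemma}

\begin{proof}
Let $Z=N(w_t)+N(w_x)$ and $\eps=\eps(\lambda)$. Fix $\tau\le T$, and put $\chi(t)=e^{\eta(t-\tau)}$ and $\tilde w=\chi w$. For any kernel $b$,
\begin{equation}\label{comm}
\chi\,(b*y)=b*(\chi y)+\chi\,(b_\eta*y),\qquad b_\eta(s)=(1-e^{-\eta s})b(s).
\end{equation}
Let $E=\int m\beta\ud s$, and let $K$ be the operator of Lemma \ref{lK} with $k=-\beta-(1-e^{-\eta s})$. Then \eqref{lineq} becomes
\begin{equation}\label{weq}
(\tilde w_{tt},\phi)+(\M\tilde w_x+E\tilde w_x+\chi Kw_x,\phi_x)=\big(\chi(h_1+h_2+2\eta w_t+\eta^2w),\phi\big).
\end{equation}
By \eqref{beta} and \eqref{Kt}, we have $|E|+|E_t|\le C\eps$ and $N(Kw_x)+[\partial_tKw_x]\le C\eps Z$.

Take $\phi=\tilde w_t$ and integrate over $(0,\tau)$. The right side contributes at most $C(J+\eta Z)Z$. After an integration by parts in $t$, the terms with $E$ and $K$ are bounded by $C\eps Z^2$. Next, $\M\tilde w_x=a*\tilde w_{xt}+a(t)\tilde w_x(0)$. Another integration by parts bounds the contribution of $a(t)\tilde w_x(0)$ by $CJZ$. Thus
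$$\|\tilde w_t(\tau)\|^2+Q(\tilde w_{xt},\tau)\le CJ_1,\qquad J_1:=J^2+JZ+\eps Z^2.$$
We have $\|\ee_\eta\|_{L^1}\le\eta$ and
$$\ee*\tilde w_{xt}=\tilde w_x-e^{-t}\tilde w_x(0)-\chi(\ee*w_x)+\chi(\ee_\eta*w_x).$$
Lemma \ref{la}(ii) and a supremum over $\tau$ therefore give $\sup_t\|w_t\|^2+N(w_x)^2\le CJ_1$.

Now take $\phi=\tilde w$ in \eqref{weq}. With Poincar\'e's inequality we obtain
$$\int_0^\tau\|\tilde w_t\|^2\ud t\le C\Big(\sup_t\|w_t\|^2+N(w_x)^2+(J+\eta Z)Z\Big)\le CJ_1.$$
Hence $Z^2\le CJ_1$, which proves the lemma when $\eps$ is small.
\end{proof}

\subsection{Shear flows: the approximate problem.}

Let $P_n$ be the orthogonal projection onto the span $H_n$ of the first $n$ Dirichlet eigenfunctions of $\partial_x^2$. We seek $v(t)\in H_n$ such that
\begin{equation}\label{Pn}
v_t=P_n\Big(\partial_x\int_0^\infty m(s)\sigma(D_su_x)\ud s+f\Big),\qquad v(0)=P_nv_0,\qquad u=\int_0^tv.
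\end{equation}
Since $\sigma'$ is bounded, this is a finite system of Volterra equations with a globally Lipschitz right side. Picard iteration gives a unique global solution. Put
\begin{gather*}
\E=N(v_x)+N(v_t)+N(v_{xx})+N(v_{xt})+N(v_{tt}),\\
\K_\eta=\|v_0\|_2+\|f(0)\|_1+[f]+[f_t]+[f_{tt}],
\end{gather*}
where the norms in $\K_\eta$ are taken with $T=\infty$. Note that $N(f)+N(f_t)\le C\K_\eta$.

\begin{proposition}\label{p1}
There is $\lambda\in(0,1]$ such that, if $\|v(t)\|_2+\|v_x(t)\|_{L^\infty}\le\lambda$ on $[0,T]$, then $\E\le C\K_\eta$ for every $\eta\in[0,\lambda]$.
\end{proposition}

\begin{proof}
The function $\beta=\sigma'(D_su_x)-1$ satisfies \eqref{beta}, because $\sigma'$ and $\sigma''$ are bounded and $|v_x|\le\lambda$. Equation \eqref{Pn} can be written
\begin{equation}\label{Geq}
v_t-a*v_{xx}=P_n(f+\G),\qquad\G=\int_0^\infty m(s)\,\beta\,D_su_{xx}\ud s.
\end{equation}
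Since $N(D_su_{xx})\le sN(v_{xx})$ and $N(D_sv_{xx})\le2N(v_{xx})$, we have $N(\G)+N(\G_t)\le C\eps\E$, with $\eps=\eps(\lambda)$.

\textbf{Step 1.} Multiply \eqref{Geq} by $\chi^2v$, integrate over $\Omega\times(0,\tau)$, and use \eqref{comm} with $\|a_\eta\|_{L^1}\le\eps$. This gives $Q(\chi v_x,\tau)\le C(\K_\eta^2+\K_\eta\E+\eps\E^2)$. By Lemma \ref{la}(ii) and \eqref{comm},
\begin{equation}\label{low}
N(\ee*v_x)^2\le C(\K_\eta^2+\K_\eta\E+\eps\E^2).
\end{equation}

\textbf{Step 2.} Differentiating \eqref{Pn} shows that $w=v$ solves \eqref{lineq} with $H=H_n$, $h_1=0$ and $h_2=f_t$. Since $v_t(0)=P_nf(0)$,
\begin{equation}\label{mid}
N(v_t)+N(v_x)\le C\big(\K_\eta+N(\ee*v_x)\big).
\end{equation}

\textbf{Step 3.} Differentiate once more, taking into account the jump of $v$ at $t=0$. We find that $w=v_t$ lies in $W^{2,1}(0,T;H_n)$ and solves \eqref{lineq} with
$$h_1=-m(t)\,\partial_x\big(\sigma'(u_x(t))\,v_x(0)\big),\qquad h_2=f_{tt}+\partial_x\int_0^\infty m(s)\sigma''(D_su_x)(D_sv_x)^2\ud s.$$
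Here $\|h_1(t)\|\le C(1+t)|m(t)|\,\|v_0\|_2$. Also
$$|h_2-f_{tt}|\le C\int_0^\infty|m(s)|\big(\lambda^2|D_su_{xx}|+\lambda|D_sv_{xx}|\big)\ud s,$$
so that $[h_2]\le\K_\eta+C\lambda\E$. The initial values are $w(0)=P_nf(0)$ and $w_t(0)=P_n(a(0)v_0''+f_t(0))$. By $(f)$ they are bounded by $C\K_\eta$ in $H^1$ and $L^2$ respectively. Finally, $\ee*v_{xt}=v_x-e^{-t}v_x(0)-\ee*v_x$. Lemma \ref{llin} gives
\begin{equation}\label{high}
N(v_{tt})+N(v_{xt})\le C\big(\K_\eta+\eps\E+N(v_x)\big).
\end{equation}

\textbf{Step 4.} By Lemma \ref{la}(iii) and \eqref{Geq}, $N(v_{xx})\le C\big(N(v_t)+N(v_{tt})+\K_\eta+\eps\E\big)$. Together with \eqref{low}--\eqref{high}, this yields $\E^2\le C(\K_\eta^2+\K_\eta\E+\eps\E^2)$. It remains to take $\lambda$ small.
\end{proof}

\subsection{Three-dimensional flows: a multiplier for the linear problem.}

We now assume the hypotheses of Theorem \ref{th3}. Let $H^3_*$ be the space of functions in $H^3(\Omega)$ with mean zero, and let
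$$\mathcal X=(H^4\cap H^1_0)(\Omega)^3\times H^3_*,\qquad\mathcal Z=H^2(\Omega)^3\times H^3_*.$$
In this subsection the spaces are complex, and scalar products are linear in the first argument. We use Cattabriga's theorem (see \cite[Section IV.6]{ga}). It states that $(\phi,q)\mapsto(-\Delta\phi+\nabla q,\dv\phi)$ is an isomorphism from $\mathcal X$ onto $\mathcal Z$, and that
\begin{equation}\label{stokes}
\|\phi\|_{j+2}+\|\nabla q\|_j\le C\big(\|-\Delta\phi+\nabla q\|_j+\|\dv\phi\|_{j+1}\big),\qquad j=0,1,2.
\end{equation}
For $Z=(\phi,q)\in\mathcal X$ and $\omega\in\R$ put
\begin{gather*}
\mathsf S_\omega Z=-\hat a(\omega)\Delta\phi+\nabla q,\qquad L_\omega Z=(i\omega\phi+\mathsf S_\omega Z,\ \dv\phi),\\
|Z|_\omega^2=\sum_{j=0}^4\om^{8-2j}\|\phi\|_j^2+\sum_{j=0}^2\om^{6-2j}\|\nabla q\|_j^2.
\end{gather*}
Given $\kappa,\kappa'>0$, define for $(h,l)\in\mathcal Z$
\begin{align}
b_\omega\big((h,l),Z\big)={}&(1+\omega^8)\big[(h,\phi)+(l,q)\big]-i\kappa\omega^7\big[(h,\phi)-(l,q)\big]\nonumber\\
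&+\kappa'\sum_{j=0}^2\Big[\om^{6-2j}(h,\mathsf S_\omega Z)_{H^j}+\om^{4-2j}(l,\dv\phi)_{H^{j+1}}\Big].\label{bom}
\end{align}

\begin{lemma}\label{lmult}
One can fix $\kappa,\kappa',c>0$ so that, for all $\omega\in\R$ and $Z\in\mathcal X$,
\begin{equation}\label{coer}
\operatorname{Re}b_\omega(L_\omega Z,Z)\ge c|Z|_\omega^2+\tfrac12\omega^8\operatorname{Re}\hat a(\omega)\,\|\nabla\phi\|^2.
\end{equation}
Moreover, $L_\omega$ is an isomorphism from $\mathcal X$ onto $\mathcal Z$.
\end{lemma}

\begin{proof}
Let $(h,l)=L_\omega Z$ and $\xi=(q,\dv\phi)$. Then $(h,\phi)=i\omega\|\phi\|^2+\hat a\|\nabla\phi\|^2-\xi$ and $(l,q)=\bar\xi$. The pressure therefore drops out of the real part of the first line of \eqref{bom}, which equals
$$\big((1+\omega^8)\operatorname{Re}\hat a+\kappa\omega^7\operatorname{Im}\hat a\big)\|\nabla\phi\|^2+\kappa\omega^8\|\phi\|^2.$$
Put $A=\om^8\|\phi\|^2+\om^6\|\phi\|_1^2$. By $(a_1)$, Lemma \ref{la}(i) and Poincar\'e's inequality, this real part is at least $cA+\frac12\omega^8\operatorname{Re}\hat a\|\nabla\phi\|^2$ once $\kappa$ is fixed small enough.

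The real part of the sum in the second line is at least
$$\sum_{j=0}^2\Big[\tfrac12\om^{6-2j}\|\mathsf S_\omega Z\|_j^2+\om^{4-2j}\|\dv\phi\|_{j+1}^2-\tfrac12\om^{8-2j}\|\phi\|_j^2\Big].$$
By \eqref{stokes} applied to $(\hat a\phi,q)$ and by Lemma \ref{la}(i), the two positive terms dominate $c\om^{4-2j}\|\phi\|_{j+2}^2+c\om^{6-2j}\|\nabla q\|_j^2$. The negative terms with $j=0,1$ are bounded by $A$. For $j=2$ we use $\om^4\|\phi\|_2^2\le C\|\phi\|_4A^{1/2}$. So the sum is at least $c|Z|_\omega^2-CA$, and \eqref{coer} holds for small $\kappa'$.

Since $\hat a(\omega)\neq0$, the operator $L_\omega$ is a compact perturbation of an isomorphism. It is injective by \eqref{coer}, hence bijective.
\end{proof}

Let $Y$ be the real Hilbert space of pairs $U=(V,P)$ such that $V\in H^4(\Oo)^3$, $V|_{\partial\Omega}=0$, $\nabla P\in H^2_+$ and $\int_\Omega P\ud x=0$. Its squared norm is equivalent to $\int|\hat U(\omega)|^2_\omega\ud\omega$. Let $Y_0$ be the span of the products $\psi(t)Z(x)$, where $\psi$ is a Hermite function and $Z$ runs through a countable dense set of real elements of $\mathcal X$. Then $Y_0$ is dense in $Y$. For real $\mathcal R\in L^2(\R;\mathcal Z)$ and $U\in Y_0$ put
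$$\mathfrak b(\mathcal R,U)=\frac1{2\pi}\int_\R b_\omega\big(\hat{\mathcal R}(\omega),\hat U(\omega)\big)\ud\omega.$$
This number is real, because changing $\omega$ into $-\omega$ conjugates the integrand. For fixed $U\in Y_0$ it is a continuous linear function of $\mathcal R$. If $LU=(V_t-a*\Delta V+\nabla P,\dv V)$, then \eqref{coer} gives
\begin{equation}\label{coer2}
\mathfrak b(LU,U)\ge c\|U\|_Y^2+\tfrac12Q(\partial_t^4\nabla V,\infty),\qquad U\in Y_0.
\end{equation}

\subsection{Three-dimensional flows: the nonlinear terms.}

Replace $W$ by $W-c_1\log\det G-\frac12(c_2+c_3)(\log\det G)^2$. On $\det G=1$ this changes $\mathcal T$ by the constant $-c_1I$, so \eqref{lag} is unchanged. After rescaling $a$ and $W$ we may take $c_2=1$. Then $DW(I)=0$, and $\mathsf C=D^2W(I)$ is given by $\mathsf CH=H+H^T-(\tr H)I$. In particular $\dv(\mathsf C\nabla w)=\Delta w$.

For small matrices $y,y'$ let
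$$\Pi(y,y')=\frac{\partial}{\partial y}W\big((I+y)(I+y')^{-1}\big)-\mathsf C(y-y'),$$
and let $\Pi_1,\Pi_2$ be its partial differentials. The map $\Pi_1$ is symmetric, being a difference of Hessians. Moreover
\begin{equation}\label{Pi}
\Pi(y,y)=0,\qquad \Pi_2(y,y)=-\Pi_1(y,y),\qquad\Pi_1(0,0)=\Pi_2(0,0)=0.
\end{equation}
With this notation,
$$\dv S=\dv(a*\nabla v+\Sigma),\qquad\Sigma(t)=\int_0^\infty m(s)\,\Pi\big(\nabla u(t),\nabla u(t-s)\big)\ud s.$$

Let $0<\eta\le1$, $\rho(t)=\rho_0(\eta t)$ and $\vartheta(t,s)=\rho(t)/\rho(t-s)$. In this subsection and in the Appendix, $C$ does not depend on $\eta$. We have $|\rho_0^{(j)}|\le C_j\rho_0$, and $\rho_0(t)\le C\varpi(s)\rho_0(t-s)$ for $s\ge0$. Hence, for $1\le j\le5$,
\begin{equation}\label{theta}
|\rho^{(j)}|\le C\eta\rho,\qquad|\vartheta-1|\le C\varpi(s)\min(1,\eta s),\qquad|\partial_t^j\vartheta|+|\vartheta_s|\le C\eta\varpi(s).
\end{equation}

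To $U=(V,P)\in Y$ we associate $v=V/\rho$, $p=P/\rho$, $u=\int_{-\infty}^tv$ and $B=\cof F-I$. Since $1/\rho\in L^2(\R)$, we have $\sup_t\|u(t)\|_4\le C_\eta\|U\|_Y$. This is where $r>1/2$ is needed. It follows that
\begin{equation}\label{d}
d:=\|\nabla u\|_\B+\|v\|_{H^4(\Oo)}\le C_\eta\|U\|_Y.
\end{equation}
We work in a closed ball $\|U\|_Y\le r_\eta$ on which $d$ is below a small constant depending only on $W$ and $\Omega$, and we put
$$\lambda=\eps(\eta)+d.$$
The extension of $u(\cdot,t)$ by zero has Lipschitz constant at most $1/2$ on $\R^3$. So $X(\cdot,t)$ is a bi-Lipschitz map of $\Omega$ onto itself, and $f(X,t)$ is well defined. Multiplied by $\rho$, system \eqref{lag} becomes $\mathcal R(U)=0$, where
\begin{gather}
\mathcal R(U)=LU+\Big(-\dv\Xi+B\nabla P-\frac{\rho'}\rho V-\rho f(X,t),\ \ B:\nabla V\Big),\label{res}\\
\Xi=\rho\,(\Sigma+a*\nabla v)-a*\nabla V=\rho\Sigma+\int_0^\infty a(s)(\vartheta-1)\nabla V(t-s)\ud s.\label{Xi}
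\end{gather}
The rows of $B$ are divergence free, by the Piola identity. Thus $B:\nabla V=\dv(B^TV)$, which has mean zero. Differentiating \eqref{Xi} gives
\begin{equation}\label{Xit}
\Xi_t=\Xi^0+\mathcal P\nabla V,\qquad\Xi^0=\rho'\,(\Sigma+a*\nabla v),
\end{equation}
where $\mathcal P$ is the operator of Lemma \ref{lP} with
\begin{equation}\label{ab}
\alpha=\Pi_1\big(\nabla u(t),\nabla u(t-s)\big),\qquad\beta=\vartheta\,\Pi_2\big(\nabla u(t),\nabla u(t-s)\big)+1-\vartheta.
\end{equation}

\begin{lemma}\label{lnl}
On the ball $\|U\|_Y\le r_\eta$ we have
\begin{gather}
\int_0^\infty|m(s)|\big(\|\alpha(\cdot,s)\|_\B+\|\beta(\cdot,s)\|_\B\big)\ud s\le C\lambda,\label{n1}\\
\|\Xi^0\|_{H^3_+}+\|\Xi\|_{H^3_+}\le C\lambda\|U\|_Y,\label{n2}\\
\|B\nabla P\|_{H^2_+}+\|B^TV\|_{H^3_+}+\|B:\nabla V\|_{H^3(\Oo)}+\|\rho'V/\rho\|_{H^4(\Oo)}\le C\lambda\|U\|_Y,\label{n3}\\
\|\rho f(X,t)\|_{H^4(\Oo)}\le C\|\rho f\|_{H^4(\Oo)}.\label{n4}
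\end{gather}
The map $\mathcal R$ is weakly sequentially continuous from this ball into $L^2(\R;\mathcal Z)$.
\end{lemma}

\begin{proof}
Estimates \eqref{n1} and \eqref{n3} follow from Lemma \ref{lB}(i), \eqref{Pi} and \eqref{theta}.

To prove \eqref{n2}, write
$$\rho D_s\nabla u=\int_0^s\vartheta(t,s')\nabla V(t-s')\ud s',\qquad\partial_t(\rho D_s\nabla u)=\rho'D_s\nabla u+\nabla V(t)-\vartheta\nabla V(t-s).$$
These identities give $\|\rho D_s\nabla u\|_{H^3_+}\le C(1+s)\varpi(s)\|U\|_Y$. By \eqref{Pi}, $\Pi(y,y')=\Psi(y,y')(y-y')$ with $\Psi$ smooth and $\Psi(0,0)=0$. Lemma \ref{lB}(i) and $(a_2)$ then yield $\|\rho\Sigma\|_{H^3_+}\le Cd\|U\|_Y$. In the same way,
$$\rho\,(a*\nabla v)=\int_0^\infty a\vartheta\nabla V(t-s)\ud s,\qquad\rho\,\partial_t(a*\nabla v)=a(0)\nabla V-\int_0^\infty m\vartheta\nabla V(t-s)\ud s$$
show that $\|\rho(a*\nabla v)\|_{H^3_+}\le C\|U\|_Y$. As $\|\rho'/\rho\|_\B\le C\eta$, the bound on $\Xi^0$ follows. The $H^3(\Oo)$ bound on $\Xi$ comes from \eqref{Xi} and \eqref{theta}. The $H^3(\Oo)$ bound on $\Xi_t$ comes from \eqref{Xit} and \eqref{n1}.

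Composition with $(x,t)\mapsto(X,t)$ is bounded on $L^2(\Oo)$. The first derivatives of $X$ are bounded multipliers of $H^j(\Oo)$ for $j\le3$. By the chain rule and induction, the composition is bounded on $H^j(\Oo)$ for $j\le4$. This is \eqref{n4}.

These bounds show that $\mathcal R$ maps the ball into a bounded subset of $L^2(\R;\mathcal Z)$. Let $U_n\rightharpoonup U$ in the ball. By compact embedding, $\nabla v_n\to\nabla v$ uniformly on bounded subsets of $\Oo$. Also $\int_{|t|>T}\|\nabla v_n\|_{L^\infty}\ud t\le C\|1/\rho\|_{L^2(|t|>T)}$. Hence $\nabla u_n\to\nabla u$ and $u_n\to u$ uniformly on $\Oo$. So $\Sigma_n\to\Sigma$ and $B_n\to B$ uniformly, and $f(X_n,t)\to f(X,t)$ locally uniformly. Therefore $\mathcal R(U_n)\to\mathcal R(U)$ in the sense of distributions, and hence weakly in $L^2(\R;\mathcal Z)$.
\end{proof}

Lemma \ref{lnl} does not control the terms of \eqref{bom} that carry the factor $\omega^8$. These are the subject of the next lemma, in which $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\Oo)$.

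\begin{lemma}\label{ltop}
If $U\in Y_0$ and $\|U\|_Y\le r_\eta$, then
\begin{gather}
\langle\partial_t^4\Xi,\partial_t^4\nabla V\rangle\ge-\tfrac12Q(\partial_t^4\nabla V,\infty)-C\lambda\|U\|_Y^2,\label{t1}\\
\big|\langle\partial_t^4(B\nabla P),\partial_t^4V\rangle+\langle\partial_t^4(B:\nabla V),\partial_t^4P\rangle\big|\le C\lambda\|U\|_Y^2.\label{t2}
\end{gather}
\end{lemma}

The proof is given in the Appendix.

\begin{proposition}\label{p3}
If $U\in Y_0$ and $\|U\|_Y\le r_\eta$, then
$$\mathfrak b(\mathcal R(U),U)\ge(c-C\lambda)\|U\|_Y^2-C\|\rho f\|_{H^4(\Oo)}\|U\|_Y.$$
\end{proposition}

\begin{proof}
Insert \eqref{res} into \eqref{bom}. The term $LU$ is handled by \eqref{coer2}. The terms $\rho'V/\rho$ and $\rho f(X,t)$ contribute at most $C\|U\|_Y$ times their $H^4(\Oo)$ norms. There remains the pair
$$(h,l)=(-\dv\Xi+B\nabla P,\ B:\nabla V).$$
Its contribution to the second line of \eqref{bom} is at most $C(\|h\|_{H^2_+}+\|l\|_{H^3(\Oo)})\|U\|_Y\le C\lambda\|U\|_Y^2$.

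In the terms with the factors $1$ and $\omega^7$ we integrate $\dv\Xi$ and $l=\dv(B^TV)$ by parts in $x$. Writing $|\cdot|_j$ for the norm of $H^j(\R;L^2)$, we bound these terms by
$$C\big(|\Xi|_4|\nabla V|_3+|B\nabla P|_3|V|_4+|B^TV|_4|\nabla P|_3\big)\le C\lambda\|U\|_Y^2.$$
The terms with the factor $\omega^8$ are those of Lemma \ref{ltop}. The term $-\frac12Q$ in \eqref{t1} cancels the last term of \eqref{coer2}.
\end{proof}

\section{Proofs of the main results.}\label{s5}

\subsection{Proof of Theorem \ref{th1}.}

\textbf{Step 1: existence and part (ii).} Fix $\lambda$ as in Proposition \ref{p1}, and let $v_n$ solve \eqref{Pn}. Summing a geometric series gives $\K_\lambda\le C_\lambda\K_{\rm loc}$. Take $\eta=\lambda$ in the proposition. If $\delta$ is small, the quantity $\|v_n(t)\|_2+\|\partial_xv_n(t)\|_{L^\infty}$ is at most $\lambda/2$ at $t=0$, and it is at most $\lambda/2$ on any interval $[0,T]$ on which it is at most $\lambda$. By continuity it never exceeds $\lambda/2$.

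The proposition therefore applies for every $T$. With $\eta=\lambda$ it gives the bound in (i) for $v_n$, and with $\eta=0$ it gives the bound in (ii). By the Arzel\`a-Ascoli theorem, a subsequence converges in $C([0,T];C^1(\overline\Omega))$ for every $T$. This suffices to pass to the limit in the weak form of \eqref{Pn}. The limit $v$ solves \eqref{shear}, \eqref{ibc} and inherits both bounds. In case (ii), $v\in H^1(0,\infty;H^1)$, so $\|v(t)\|_1\to0$. As $v(t)$ is bounded in $H^2$, it tends to $0$ in $C^1(\overline\Omega)$.

\textbf{Step 2: uniqueness.} Let $v^*$ be another solution in the stated class, with primitive $u^*$. Then $v^*_x$ is continuous on $\overline\Omega\times[0,T]$. Suppose that $|v_x^*|\le\lambda$ on $[0,T_1]$. The difference $w=u-u^*$ solves \eqref{lineq} with $H=H^1_0$, zero data and
$$\beta=\int_0^1\sigma'\big(D_s(u^*+\theta w)_x\big)\ud\theta-1,$$
which satisfies \eqref{beta}. Lemma \ref{llin} with $\eta=0$ gives $\|w_x(\tau)\|^2\le C\int_0^\tau\|w_x\|^2\ud t$ for $\tau\le T_1$. By Gronwall's lemma $w=0$ on $[0,T_1]$, and so $|v^*_x|\le\lambda/2$ there. Since $|v_x^*(0)|\le\lambda/2$, continuity allows us to take $T_1=T$.

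\textbf{Step 3: part (iii).} Let $y=\ee*v_{xx}$, so that $u_{xx}=y+\int_0^ty$. By \eqref{Geq} without $P_n$ and by Lemma \ref{la}(iii),
\begin{equation}\label{yeq}
y=\varrho*(v_t-f-\G),\qquad\int_0^ty=\varrho*\Big(v-v_0-\bar f-\int_0^t\G\Big).
\end{equation}
In this step time norms are taken over $(0,\infty)$. The function $\beta=\sigma'(D_su_x)-1$ satisfies $\|\beta(t,s)\|_1\le C\|D_su(t)\|_2$. By (ii), $\|\beta(\cdot,s)\|_{L^2H^1}\le Cs\K$. Hence $\|\G\|_{L^1L^2}\le C\K^2\int s^2|m|\ud s$, and \eqref{yeq} gives $\sup_t\|u(t)\|_2\le C\K'$.

It follows that $\|\beta(t,s)\|_1\le C\K'$ for all $t,s$. Now $\G=\Lambda y$, where
$$\Lambda y(t)=\int_0^\infty m(s)\beta(t,s)\Big(D_sy(t)+\int_{t-s}^ty\Big)\ud s.$$
The linear operator $\Lambda$ has norm at most $C\K'$ on each of $L^2L^2$, $L^2H^1$ and $L^\infty H^1$. For small $\K'$ we solve the first equation of \eqref{yeq} by a Neumann series, and find $y\in L^2H^1\cap L^\infty H^1$. Consequently
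$$\|\G\|_{L^1H^1}\le C\K\|y\|_{L^2H^1}\int_0^\infty s(1+s)|m(s)|\ud s<\infty.$$
The second equation of \eqref{yeq} now gives $u_{xx}\in L^\infty H^1$.\qed

\subsection{Proof of Theorem \ref{th3}.}

\textbf{Step 1: existence.} With the constants of Proposition \ref{p3}, fix $\eta$ so that $C\eps(\eta)\le c/4$. By \eqref{d} we can then decrease $r_\eta$ so that $Cd\le c/4$ on the ball. Put $r_*=2C\|\rho f\|_{H^4(\Oo)}/c$, and choose $\delta$ so that $r_*\le r_\eta$. If $f=0$ we take $U=0$. Otherwise $r_*>0$, and
$$\mathfrak b(\mathcal R(U),U)\ge0\qquad\text{for all }U\in Y_0\text{ with }\|U\|_Y=r_*.$$
Write $Y_0$ as an increasing union of finite-dimensional spaces $Y_n$. On the ball of radius $r_*$ in $Y_n$, the linear forms $\mathfrak b(\mathcal R(U),\cdot)$ define a continuous vector field, which never points strictly inward on the boundary. By Brouwer's theorem it has a zero $U_n$. A subsequence converges weakly to some $U\in Y$ with $\|U\|_Y\le r_*$. By Lemma \ref{lnl},
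$$\mathfrak b(\mathcal R(U),U')=0\qquad\text{for all }U'\in Y_0.$$

Write $\mathcal R=\mathcal R(U)$ and take $U'=\psi(t)Z(x)$. The tempered function $\omega\mapsto b_\omega(\hat{\mathcal R}(\omega),Z)$ annihilates every Hermite function, so it vanishes almost everywhere. By countability and density, for almost every $\omega$ we have $b_\omega(\hat{\mathcal R}(\omega),Z)=0$ for all $Z\in\mathcal X$. Choose $Z=L_\omega^{-1}\hat{\mathcal R}(\omega)$. Then \eqref{coer} gives $Z=0$. Thus $\mathcal R(U)=0$, and $(v,p)=U/\rho$ satisfies \eqref{lag} and \eqref{est3}.

\textbf{Step 2: the difference of two solutions.} Let $\delta_1$ be a small constant depending only on $a$ and $W$, to be fixed below. Decreasing $\delta$, we may assume that the solution $(v^1,p^1)$ of Step 1 satisfies $|\nabla u^1|\le\delta_1/2$. Let $(v^2,p^2)$ be a solution on $\Omega\times(-\infty,T)$ with finite norms, and put $w=u^1-u^2$ and $z=\nabla w$.

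Let $T_0\in[-\infty,T]$ be the largest time before which $w$ vanishes, and suppose that $T_0<T$. There is $T_1\in(T_0,T)$ such that $|\nabla u^2|\le\delta_1$ for $t\le T_1$. This follows from continuity if $T_0$ is finite, and from the decay at $-\infty$ otherwise. We work on $t\le T_1$, and $C$ may now depend on the two solutions. Let
$$\Gamma(t)=e^{\eta t}+\|f(t)\|_3+\sum_{i=1,2}\big(\|v^i(t)\|_4+\|v^i_t(t)\|_3+\|\nabla p^i(t)\|_2\big).$$
Since $\rho(t)=e^{-\eta t}$ near $-\infty$, we have $\int_{-\infty}^t\Gamma\le Ce^{\eta t}$. Hence $\|u^i(t)\|_4+\|v^i(t)\|_3\le Ce^{\eta t}$.

Put $y^\theta=\nabla u^2+\theta z$ and $A=\int_0^1\cof(I+y^\theta)\ud\theta$. The matrix $A$ is invertible and its rows are divergence free, so
$$\dv(A^Tw)=A:z=\det F^1-\det F^2=0.$$
Also $|\cof F^i-A|\le C|z|$. Subtracting the two momentum equations, we get
\begin{equation}\label{diff}
w_{tt}+A\nabla(p^1-p^2)=\dv(\M z+\mathcal Pz)+h,\qquad\|h(t)\|\le C\Gamma(t)\|z(t)\|.
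\end{equation}
Here $\mathcal P$ is the operator of Lemma \ref{lP} whose coefficients $\alpha,\beta$ are the averages over $\theta\in[0,1]$ of $\Pi_1,\Pi_2$ at $(y^\theta(t),y^\theta(t-s))$. Let $d_*(t)$ be the supremum of $|\nabla u^1|$ and $|\nabla u^2|$ up to time $t$, so that $d_*(t)\le\min(\delta_1,Ce^{\eta t})$. The quantities of Lemma \ref{lP} satisfy
\begin{equation}\label{Ek}
|E|+|k|\le C_*d_*(t),\qquad|E_t|+|R_t|+|k_t|+|k_s|+\frac{|k|}{\min(1,s)}\le Ce^{\eta t},
\end{equation}
where $C_*$ denotes constants depending only on $a$ and $W$.

\textbf{Step 3: uniqueness.} Let $M(\tau)=\sup_{t\le\tau}(\|w_t(t)\|+\|z(t)\|)$. Multiply \eqref{diff} by
$$A^{-T}\partial_t(A^Tw)=w_t+Hw,\qquad H=A^{-T}A_t^T,$$
and integrate over $\Omega\times(T_0,\tau)$. The pressure term vanishes, because $\partial_t(A^Tw)$ is divergence free and is zero on $\partial\Omega$. We have $|H|+|\nabla H|+|H_t|\le C\Gamma$, $|H|\le C$, and
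$$\int_{T_0}^\tau(w_{tt},Hw)\ud t=\int_{T_0}^\tau\big(w_t(\tau)-w_t(t),(Hw)_t(t)\big)\ud t.$$
Hence all the terms containing $h$ or $H$ are bounded by $CM(\tau)^2\int_{T_0}^\tau\Gamma$. The other terms add up to
$$\tfrac12\|w_t(\tau)\|^2+Q(z_t,\tau)+\int_{T_0}^\tau(\mathcal Pz,z_t)\ud t.$$
We apply \eqref{Pin}, \eqref{Kt}, \eqref{Ek} and Lemma \ref{la}(ii), and obtain
$$\|w_t(\tau)\|+\|\ee*z_t(\tau)\|\le j(\tau)M(\tau),\qquad j(\tau)^2=C_*d_*(\tau)+C\int_{T_0}^\tau\Gamma.$$
Since $z=\ee*z_t+\int_{T_0}^t\ee*z_t$, and since $j$ and $M$ are nondecreasing,
$$M(\tau)\le\Big(j(\tau)+\int_{T_0}^\tau j\Big)M(\tau).$$
Fix $\delta_1$ so that $C_*\delta_1\le1/4$. If $T_0$ is finite, the bracket is less than $1$ for $\tau$ close to $T_0$. If $T_0=-\infty$, the same holds for $\tau$ close to $-\infty$, because $j(\tau)\le Ce^{\eta\tau/2}$. In both cases $M(\tau)=0$ for some $\tau>T_0$, a contradiction. So $u^1=u^2$, and then \eqref{lag} gives $p^1=p^2$.\qed

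\section{A class of fluids satisfying the hypotheses.}\label{s6}

The positivity criterion in the next proposition goes back to Nohel and Shea \cite{ns}.

\begin{proposition}\label{pk}
Let $a$ be bounded, convex, nonincreasing and integrable on $(0,\infty)$. Assume that the measure $a''$ has a nonzero absolutely continuous part, and that $\int_0^\infty s\varpi(s)|a'(s)|\ud s<\infty$. Then $(a_1)$ and $(a_2)$ hold.
\end{proposition}

\begin{proof}
We have $m\ge0$, $\int m=a(0)$ and $m(s)=\nu((s,\infty))$, where $\nu=a''\ge0$. By Fubini's theorem,
$$\int\varpi\min(1,s)\ud\nu=\int\big(\varpi\min(1,s)\big)'m\ud s\le C\int\varpi m\ud s<\infty.$$
This gives $(a_2)$. Next, $a(t)=\int(s-t)_+\ud\nu(s)$, so that
$$\omega^2\operatorname{Re}\hat a(\omega)=\int(1-\cos\omega s)\ud\nu(s)\ge\int(1-\cos\omega s)\varphi(s)\ud s$$
for some nonzero, compactly supported, integrable $\varphi\ge0$. The last integral is continuous in $\omega$ and positive for $\omega\ne0$. It is of exact order $\omega^2$ at $0$, and it tends to $\int\varphi>0$ at infinity. This gives $(a_1)$.
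\end{proof}

For $\varpi=1$ the moment condition is automatic, since $\int s|a'|=\int a$. Consider now $a(t)=\int e^{-\xi t}\ud\mu(\xi)$, with $\mu$ a nonzero finite positive measure on $(0,\infty)$. Theorem \ref{th1} applies as soon as $\int\xi^{-1}\ud\mu<\infty$. Theorem \ref{th3} applies if $\int\xi^{-1-r}\ud\mu<\infty$ for some $r>1/2$. Both classes are strictly larger than the one constructed in \cite[Section 6]{chp}, which requires $\int(\xi^{-2}+\xi^\gamma)\ud\mu<\infty$ for some $\gamma\in(0,1)$.

\begin{remark}[The Doi-Edwards fluid]\rm
Proposition \ref{pk} applies to $a_{DE}$ with $\varpi(s)=e^{s/2}$. From \eqref{DE},
$$\mathcal T(G)=\int_{S^2}\frac{Gn\otimes Gn}{|Gn|^2}\ud n,\qquad\mathcal T(I+H)=\frac{4\pi}3I+\frac{4\pi}5(H+H^T)-\frac{8\pi}{15}(\tr H)I+O(|H|^2),$$
so $(W)$ holds. In shear flow, $g_{DE}(y)=-\mathcal T_{12}(G_y)$ with $G_y=I+y\,e_1\otimes e_2$. The curves $y\mapsto G_yn/|G_yn|$ are the integral curves of a smooth vector field on $S^2$. Hence all derivatives of $g_{DE}$ are bounded. As $g_{DE}'(0)=-4\pi/5$, hypothesis $(g)$ holds, and both theorems apply. They also apply to the upper convected Maxwell fluid, for which $W=\frac12|G|^2$ and $a=e^{-t}$.
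\end{remark}

\begin{remark}[The main theorem of \cite{chp}]\rm
In \cite{chp}, the kernel $a\in W^{1,1}$ is the limit in distributions of $C^2$ kernels $a_n$. Among other conditions, these are bounded in $W^{1,1}$, satisfy the inequality in $(a_1)$ uniformly for large $n$, and obey
$$\sup_n\Big(\int_0^1t|a_n''|\ud t+\int_1^\infty\sqrt t\,|a_n''|\ud t+\int_1^\infty t^2|a_n'|\ud t\Big)<\infty.$$
By lower semicontinuity, $(a_2)$ holds with $\varpi=1$, and $\int s^2|m|\ud s<\infty$. The $a_n$ converge in $L^1(0,T)$ for each $T$, and $\int_T^\infty|a_n|\le C/T$ for $T\geq1$. So they converge in $L^1(0,\infty)$, and $(a_1)$ follows.

The hypotheses of \cite{chp} on $v_0$ and $f$ imply those of Theorem \ref{th1}(iii). Their function $g$ is assumed to be $C^3$ only near $0$. Modify it outside a small neighbourhood of $0$ so that $(g)$ holds. By (iii), $D_su_x$ stays in that neighbourhood when the data are small, so the solution solves the original equation. Parts (i)--(iii) then give all the conclusions of \cite[Theorem 2.1]{chp}.
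\end{remark}

\begin{remark}[Unbounded strain]\rm
Theorem \ref{th1}(i) covers the start-up of Poiseuille flow, where $f=f(t)$ rises smoothly from $0$ to a small constant. To see that the strain can be unbounded under its hypotheses, take $\Omega=(0,\pi)$ and $v=\epsilon\psi(t)\sin x$, with $\psi$ smooth, $\psi=0$ near $0$ and $\psi=1$ for $t\ge1$. Define $f$ by \eqref{shear}. Then $\K_{\rm loc}=O(\epsilon)$, while $u_x$ grows linearly in time.
\end{remark}

\section{Appendix.}

We prove Lemma \ref{ltop}. Since $U\in Y_0$, the pairs $(V,P)$ and $(v,p)$ are Schwartz functions of $t$ with values in $\mathcal X$. This justifies the integrations by parts below. A subscript $j$ on $V$, $P$, $B$, $F$ or $v$ stands for $\partial_t^j$.

\begin{proof}[Proof of \eqref{t1}]
Let $z=\nabla V_3$. By \eqref{Xit},
$$\partial_t^4\Xi=\mathcal Pz+\Upsilon,\qquad\Upsilon=\partial_t^3\Xi^0+\big(\partial_t^3\mathcal P\nabla V-\mathcal P\partial_t^3\nabla V\big).$$
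By Leibniz' rule, $\Upsilon_t-\partial_t^4\Xi^0$ is a linear combination of the terms
$$\int_0^\infty m(s)\Big[(\partial_t^j\alpha)\nabla V_{4-j}(t)+(\partial_t^j\beta)\nabla V_{4-j}(t-s)\Big]\ud s,\qquad1\le j\le4.$$
We have $\|\nabla V_{4-j}\|_{H^{j-1}(\Oo)}\le C\|U\|_Y$. So Lemma \ref{lB}(ii), \eqref{n1} and \eqref{n2} give $\|\Upsilon_t\|_{L^2(\Oo)}\le C\lambda\|U\|_Y$. Therefore
$$|\langle\Upsilon,z_t\rangle|=|\langle\Upsilon_t,z\rangle|\le C\lambda\|U\|_Y^2.$$

By \eqref{Pi} and $\vartheta(t,0)=1$, the coefficients \eqref{ab} satisfy the hypotheses of Lemma \ref{lP}. We have $|E_t|+|R_t|\le Cd$ and
$$k=\big[\vartheta\Pi_2+R(t)R(t-s)-\tfrac12\big]+(1-\vartheta).$$
The bracket vanishes at $s=0$. It is bounded, with its derivatives in $t$ and $s$, by $Cd\varpi(s)$. With \eqref{theta} this gives
$$|k|\le C\varpi(s)\big(d\min(1,s)+\min(1,\eta s)\big),\qquad|k_t|+|k_s|\le C(d+\eta)\varpi(s).$$
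By \eqref{Kt}, $\|\partial_tKz\|_{L^2(\Oo)}\le C\lambda\|z\|_{L^2(\Oo)}$. As $\M$ is bounded on $L^2(\Oo)$, inequality \eqref{Pin} with $\tau=\infty$ yields $\langle\mathcal Pz,z_t\rangle\ge-\frac12Q(z_t,\infty)-C\lambda\|U\|_Y^2$.
\end{proof}

\begin{proof}[Proof of \eqref{t2}]
Expand both terms by Leibniz' rule. The terms in which no derivative falls on $B$ cancel, since the Piola identity gives
$$\langle B\nabla P_4,V_4\rangle+\langle B:\nabla V_4,P_4\rangle=0.$$
For $1\le j\le4$, Lemma \ref{lB}(ii) gives $\|B_j\nabla P_{4-j}\|_{L^2(\Oo)}\le Cd\|\nabla P\|_{H^2_+}$. This bounds the terms $\langle B_j\nabla P_{4-j},V_4\rangle$.

It remains to bound $\langle B_j:\nabla V_{4-j},P_4\rangle$ for $1\le j\le4$, although the norm of $Y$ does not control $P_4$. We claim that
\begin{equation}\label{zeta}
B_j:\nabla V_{4-j}=\dv\zeta,\qquad\zeta|_{\partial\Omega}=0,\qquad\|\zeta_t\|_{L^2(\Oo)}\le Cd\|U\|_Y
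\end{equation}
for some $\zeta$ depending on $j$. The desired bound then follows from $\langle\dv\zeta,P_4\rangle=\langle\zeta_t,\nabla P_3\rangle$.

For $j\le3$ take $\zeta=B_j^TV_{4-j}$. Then $\zeta_t=B_{j+1}^TV_{4-j}+B_j^TV_{5-j}$, and Lemma \ref{lB}(ii) applies to both products.

For $j=4$ we use the symmetric bilinear map
$$\cof(F,G)_{ij}=\tfrac12\epsilon_{ikl}\epsilon_{jpq}F_{kp}G_{lq},\qquad\cof(F,F)=\cof F.$$
The expression $\cof(F,G):H$ is symmetric in its three arguments. If $F$ and $G$ are gradients, the rows of $\cof(F,G)$ are divergence free. We have
$$B_4=2\cof(F,\nabla v_3)+B',\qquad B'=8\cof(F_1,F_3)+6\cof(F_2,F_2).$$
By symmetry, $\cof(F,\nabla v_3):\nabla V=\cof(F,\nabla V):\nabla v_3$. So the first two conditions in \eqref{zeta} hold for
$$\zeta=2\cof(F,\nabla V)^Tv_3+(B')^TV.$$
By \eqref{d}, $\|F_i\|_{H^{4-i}(\Oo)}\le Cd$ for $1\le i\le3$, and $\|v_3\|_{H^1(\Oo)}\le Cd$. The $H^3(\Oo)$ norms of $\cof(F,\nabla V)$ and $V$ are at most $C\|U\|_Y$. Multiplication maps $H^3\times H^1$ and $H^2\times H^2$ continuously into $H^1$ on $\Oo$. Hence $\|\zeta\|_{H^1(\Oo)}\le Cd\|U\|_Y$, which proves \eqref{zeta}.
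\end{proof}

\end{document}
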